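\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dens}{dens}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bo}{\mathbf o}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
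\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathscr M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\pD}[1]{{}^pD^{\le #1}}
\newcommand{\acc}[2]{\langle #1,#2\rangle}

\title{Counting curves on varieties of complexity one\\
with two non-reduced fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small\noindent\textbf{R\'esum\'e} : Sur un corps fini assez grand, de
caract\'eristique convenable, nous d\'emontrons la conjecture de
Manin--Peyre, avec un gain d'une puissance, pour les courbes de genre
quelconque sur les vari\'et\'es rationnelles d\'eploy\'ees de complexit\'e
un dont le pinceau invariant a au plus deux membres non r\'eduits.\par}
\smallskip
{\small\noindent\textbf{Abstract} : Over a large enough finite field of
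suitable characteristic, we prove the Manin--Peyre conjecture with a power
saving, for curves of any genus, on split rational varieties of complexity
one whose invariant pencil has at most two non-reduced members. An explicit
thin set is removed, and a closed subset would not suffice in general.\par}
\vskip8mm

For a curve $C$ and a variety $X$ over $\mathbf F_q$, the conjectures of
Manin and Peyre \cite{FMT,Pey} predict the number of morphisms $C\to X$ of
large anticanonical degree. Bourqui \cite{Bou09} confirmed the prediction
for the plane blown up in three collinear points. He used the Cox ring of
this surface $S$, which has the single relation $s_1t_1+s_2t_2+s_3t_3=0$.
He then treated a family of intrinsic quadrics \cite{Bou11}, and surfaces
with one relation in which every monomial contains a linear variable
\cite{Bou13}, in the latter case usually on part of the nef cone only.
Alfaraj \cite{Alf} has dealt with equivariant compactifications of vector
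groups with normal crossings boundary, a class containing $S$; for solvable
groups over number fields see \cite{Sol}. Bernert, Faisant and Glas
\cite{BFG} have settled the split quintic del Pezzo surface. Das, Lehmann,
Tanimoto and Tosteson \cite{DLTT} have counted rational curves on split
quartic del Pezzo surfaces, for large $q$ and in a shrunken nef cone.

Here we consider all smooth projective varieties whose Cox ring has
relations
\[
 z_{i1}\cdots z_{in_i}=\prod_{j\in J_0}x_j^{l_j}
 -c_i\prod_{j\in J_\infty}x_j^{l_j}\qquad(1\le i\le r).
\]
The dimension, the number of relations and the exponents $l_j$ are
arbitrary. In the description of Hausen and S\"u\ss\ \cite{HS,ADHL}, these
are the split rational varieties with a torus action of complexity one
whose invariant pencil has at most two non-reduced members. They include
every smooth projective split toric surface blown up in any number of
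rational points of a boundary curve. Theorem~\ref{main} proves the
conjecture for them over a fixed, sufficiently large field whose
characteristic exceeds an explicit bound. The curve is arbitrary, the
estimate is uniform on the whole nef cone, and the height zeta function
continues past its circle of convergence. For $S$ every $q$ is allowed, and
the error $O(dq^d)$ in the coefficients of Bourqui's formula is replaced
by a power saving.

The passage to the universal torsor and the M\"obius inversion are those of
\cite{Bou09}. They lead to correlations of divisor functions along sparse
binomials. (Over $\mathbf Z$ such sums are delicate already for $x^4+y^4$;
see \cite{LP}.) We attach sheaves to divisor functions, prove that their
top cohomology vanishes, and bound the remaining groups by a theorem of
Katz. This strategy is Sawin's \cite{Saw1,Saw2}, following Hast and Matei.
Our vanishing theorem rests on a monomial substitution that makes the
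binomials linear on a cyclic cover of $C$, and on an induction over base
points. An iteration over scales then reaches the boundary of the nef cone
without enlarging $q$.

Two limitations should be stated. We do not treat pencils with three
non-reduced members. We also do not remove the assumption that $q$ is
large, except when $r=1$ and all $l_j=1$.

\section{Lifting the count to the universal torsor}

Let $k$ be a field with $q$ elements, of characteristic $p$. Let $C$ be a
smooth projective geometrically integral curve over $k$, of genus $g$, and
let $K=k(C)$ and $\Gamma=\Pic^0(C)$. Fix a divisor $\fD$ of degree $1$. A
closed point $v$ has completed local ring $O_v$ and residue field
$\kappa_v$, with $q_v$ elements. For a section $s$ of a line bundle,
$\dv s$ is its divisor of zeros.

Let $X$ be a smooth projective geometrically integral variety whose
geometric Picard group is free of rank $\rho$, with trivial Galois action.
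Suppose that $\Cox(X)$ is generated by finitely many homogeneous elements
$(s_\iota)_{\iota\in I}$, defining distinct prime divisors $D_\iota$. Let
$X_0=X\setminus\bigcup D_\iota$, and let $\mathcal T\subset\Spec\Cox(X)$
be the universal torsor. A morphism $C\to X$ meeting $X_0$ has a class
$y\in\Pic(X)^\vee$ which is \emph{nef}: all $d_\iota=\acc y{D_\iota}$ are
non-negative.

For each of the $|\Gamma|^\rho$ homomorphisms $\Pic(X)\to\Gamma$, fix a
lift $\mathfrak E$ with values in the divisors of degree $0$, and put
\begin{equation}\label{L}
 L_\iota=\mathcal O_C(\mathfrak E(D_\iota)+d_\iota\fD).
\end{equation}
A \emph{solution} is a tuple of non-zero $s_\iota\in H^0(L_\iota)\subset K$
satisfying the relations of $\Cox(X)$. It is \emph{primitive} if its value
at every closed point lies in $\mathcal T$.

\begin{prop}[{\cite[\S\S1.3--1.4]{Bou09}}]\label{lift}
The primitive solutions, for all $\mathfrak E$ together, map onto the
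morphisms of class $y$ meeting $X_0$, with fibres of cardinality
$(q-1)^\rho$. The indicator of primitivity is
$\sum_{0\le\bE\le(\dv s_\iota)}\mu(\bE)$, where
$\mu(\bE)=\prod_v\mu^0(v(\bE))$. The function $\mu^0$ is supported on
$\{0,1\}^I$, equals $1$ at $0$, and vanishes at the basis vectors.
\end{prop}

Peyre's constants are
$\alpha(X)=\lim_{T\to1}(1-T)^\rho\sum_{y\text{ nef}}T^{\acc y{-K_X}}$ and
\[
 \gamma(X)=\Big(\frac{|\Gamma|q^{1-g}}{q-1}\Big)^{\rho}q^{(1-g)\dim X}
 \prod_v(1-q_v^{-1})^\rho\frac{\#X(\kappa_v)}{q_v^{\dim X}}.
\]

\section{The case of two non-reduced fibres}

\subsection{Description of the varieties}

From now on the generators consist of $x_j$ ($j\in J_0\sqcup J_\infty$),
of $z_{ij}$ ($1\le i\le r$, $1\le j\le n_i$), and possibly of some further
generators, called \emph{free}. The ideal of relations is generated by the
homogeneous equations
\begin{equation}\label{cox}
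 z_{i1}\cdots z_{in_i}=f_i(x),\qquad
 f_i(x)=\prod_{j\in J_0}x_j^{l_j}-c_i\prod_{j\in J_\infty}x_j^{l_j}.
\end{equation}
Here $r\ge1$, $n_i\ge2$, the sets $J_0,J_\infty$ are non-empty, the
$c_i\in k^\times$ are distinct, and the $l_j$ are positive integers with
greatest common divisor $1$. The \emph{discrete data} are the index sets
and the exponents. By adjunction \cite[\S3.3.3]{ADHL}, $-K_X$ is the sum of
the $D_\iota$ belonging to the $x_j$ and to the free generators. By
\eqref{cox} it is also a rational combination of all the $D_\iota$ with
positive coefficients, so it is big.

The surface $S$ is of this form, with $r=1$ and all $l_j=1$. More
generally, take a smooth projective split toric surface, a boundary curve
$D$, and a primitive character $\varphi$ with neither zero nor pole along
$D$. Blowing up the points $\varphi=c_i$ of $D$ gives the Cox ring
\eqref{cox} with $n_i=2$ (cf.\ \cite{HS,ADHL}). The $l_j$ are the orders of
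the zeros and poles of $\varphi$, and $z_{i1},z_{i2}$ define the
exceptional curve and the strict transform of $\varphi=c_i$.

In general put $\varphi=\prod_{J_0}x_j^{l_j}/\prod_{J_\infty}x_j^{l_j}$.
Let $\mathcal B$ be the set of primes dividing $\gcd(l_j,l_{j'})$ for some
$j\in J_0$, $j'\in J_\infty$. We assume throughout that
\begin{equation}\label{char}
 p>\gcd(l_j,l_{j'})\qquad\text{for all }j\in J_0,\ j'\in J_\infty.
\end{equation}
A point of $X_0(K)$ is \emph{exceptional} if the value of $\varphi$ there
has its principal divisor divisible by some $b\in\mathcal B$. Such values
lie in finitely many classes of $K^\times/K^{\times b}$. So exceptional
points lift to finitely many irreducible covers $\varphi=au^b$, and form a
thin set. This set is empty when $\mathcal B$ is, for instance for $S$.

\subsection{The result}

Let $\sM(y)$ be the number of non-exceptional morphisms of class $y$
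meeting $X_0$. Let $\sM_d$ be the sum of the $\sM(y)$ with
$\acc y{-K_X}=d$.

\begin{thm}\label{main}
There are $q_0$ and $\delta>0$, depending only on the discrete data, such
that the following holds for every $C$ and every $X$ satisfying
\eqref{cox} and \eqref{char}, provided $q\ge q_0$.
\begin{enumerate}
\item Uniformly for all nef classes $y$,
\[
 \sM(y)=\gamma(X)\,q^{\acc y{-K_X}}
 \big(1+O(q^{-\delta\min_\iota\acc y{D_\iota}})\big).
\]
\item The series $Z_X(T)=\sum_d\sM_dT^d$ converges for $|T|<q^{-1}$ and
extends meromorphically to a strictly larger disc, and
\[
 \lim_{T\to q^{-1}}(1-qT)^\rho Z_X(T)=\alpha(X)\gamma(X).
\]
There are a quasi-polynomial $\Pi$ of degree $\rho-1$ and $\delta'>0$ with
\[
 \sM_d=\Pi(d)\,q^d+O(q^{(1-\delta')d}).
\]
\end{enumerate}
The implied constants depend on $X$ and $C$. If $r=1$ and all $l_j=1$, one
can take $q_0=2$.
\end{thm}

\begin{rem}[The thin set is needed]
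Let $q$ be odd and large, and let the $c_i$ be squares. The toric surface
with rays $(0,\pm1)$, $(2,1)$, $(-2,-3)$ has four $A_1$ points. Blow up the
points $\varphi=c_i$ of the curve of the ray $(0,1)$, and let $X$ be the
minimal resolution. Then $\rho=r+6$ and
$f_i=x_1x_2^2x_3-c_ix_4x_5^2x_6$. (For $r=2$ this is a generalized del
Pezzo surface of degree $2$ and type $2A_3$.) The sublattice $2\Z\times\Z$
gives a double cover $X'$ of the singular surface, unramified in
codimension one. It is a Hirzebruch surface blown up in $2r$ points of a
boundary curve, so Theorem~\ref{main} gives it $\asymp d^{2r+1}q^d$
morphisms of degree $d$.

Any fixed curve meeting $X'_0$ receives $O(q^d)$ of them. Indeed, a curve
of positive genus receives polynomially many, while a rational curve of
anticanonical degree $e$ receives $\asymp q^{2d/e}$ for large multiples $d$
of $e$, which forces $e\ge2$. Morphisms to $X'$ give exceptional morphisms
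to $X$ of the same degree, at most two-to-one. For $r\ge5$ we have
$2r+1>\rho-1$, so the predicted asymptotic fails on every non-empty open
subset of $X_0$ if exceptional points are kept.
\end{rem}

\subsection{Proof of the main result: preliminaries}

Fix $\mathfrak E$. Let $\cP$ be the set of $\bd\in\N^I$ for which all
monomials in \eqref{cox} have the same degree, denoted $N(\bd)$. Formula
\eqref{L} and the notions of primitive and exceptional solution make sense
for every $\bd\in\cP$. Let $|\bd|$ be the sum of the degrees of the $x_j$
and of the free variables, and put
\[
 \cN(\bd)=q^{-|\bd|}\,\#\{\text{primitive non-exceptional solutions of
 degree }\bd\}.
\]
Fix $\bd_0\in\cP$ with positive coordinates, depending only on the discrete
data.

\begin{prop}\label{stab}
For $q_0$ and $\delta$ as in Theorem~\ref{main} and $q\ge q_0$:
\begin{enumerate}
\item If $\bd,\bd'\in\cP$ and $\Delta\ge0$, and for each $\iota$ either
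$d_\iota=d'_\iota$ or $\min(d_\iota,d'_\iota)\ge\Delta$, then
$\cN(\bd)-\cN(\bd')=O(q^{-\delta\Delta})$.
\item $\lim_{m\to\infty}\cN(m\bd_0)=(q-1)^\rho|\Gamma|^{-\rho}\gamma(X)$.
\end{enumerate}
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{main}]
Part 1 follows from Proposition~\ref{lift} on comparing $\bd$ with
$m\bd_0$, with $\Delta=\min d_\iota$ and $m\to\infty$.

Triangulating the nef cone partitions the nef classes into finitely many
sets $y_0+\N y_1+\dots+\N y_m$, with $y_1,\dots,y_m$ nef and independent.
On one of them let $u(b_1,\dots,b_m)$ be the value of
$\sM(y)q^{-\acc y{-K_X}}$ at $y_0+\sum b_ay_a$, extended by zero to $\Z^m$.
By Proposition~\ref{stab}, its backward difference in $b_a$ is
$O(q^{-\delta b_a})$. Its mixed difference in all the variables is
therefore $O(q^{-\delta\max b_a})$. Hence the corresponding part of
$Z_X(T)$, multiplied by $\prod_a(1-(qT)^{\acc{y_a}{-K_X}})$, has radius of
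convergence greater than $q^{-1}$. This gives the continuation and, by
Cauchy's formula, the estimate for $\sM_d$. The errors in part 1 sum to
$O(d^{\rho-2}q^d)$ in degree $d$, which identifies the leading constant.
\end{proof}

\section{Some lemmas}

We use constructible $\overline{\mathbf Q}_\ell$-complexes, $\ell\ne p$,
and omit Tate twists over $\bar k$.

\subsection{Sheaves attached to divisor functions}

Put $\Gamma_m=\Gamma^m\rtimes S_m$. Given an \'etale $\Gamma$-torsor
$\widetilde C'\to C'$ over a smooth projective curve and a representation
$\lambda$ of $\Gamma_m$, let $F_\lambda$ be the sheaf on the symmetric
power $C'^{(m)}$ obtained by pushing the constant sheaf $\lambda$ forward
from $(\widetilde C')^m$ and taking $\Gamma_m$-invariants. It is lisse on
reduced divisors and, over $k$, pointwise pure of weight $0$. Write
$F_\lambda(D)$ for its pullback by a family of divisors $D$. Where two
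families $T,W$ are disjoint,
\begin{equation}\label{fact}
 F_\lambda(T+W)\simeq\bigoplus F_{\lambda^\circ}(T)\otimes F_{\lambda'}(W),
 \quad\text{if}\quad
 \lambda|_{\Gamma_{\deg T}\times\Gamma_{\deg W}}
 =\bigoplus\lambda^\circ\boxtimes\lambda'.
\end{equation}
Write $\lambda\times\lambda'$ for the representation induced from
$\lambda\boxtimes\lambda'$. Its sheaf is the direct image of
$F_\lambda\boxtimes F_{\lambda'}$ under addition of divisors. A character
$\chi$ of $\Gamma$ gives a character $\chi^{(m)}$ of $\Gamma_m$, trivial on
$S_m$. On $C$ we use the geometrically connected torsor given by the Lang
isogeny, normalized so that $F_{\chi^{(m)}}$ has trace function
$D\mapsto\chi(D-m\fD)$ \cite{Ser}. On covers of $C$ we use its pullback.

\begin{defi}
A representation is \emph{$m$-deep} if it is a summand of a sum of
representations $\lambda_0\times\omega$, where $\lambda_0$ is arbitrary
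and, for some $a\ge b\ge m$, either $\omega=\chi^{(a)}\times\chi'^{(b)}$
with $\chi\ne\chi'$, or $\omega$ is the complement of
$\chi^{(a+1)}\times\chi^{(b-1)}$ in $\chi^{(a)}\times\chi^{(b)}$.
\end{defi}

The second $\omega$ is the Specht module of shape $(a,b)$ twisted by
$\chi$. By Mackey's formula and the branching rule, restriction from
$\Gamma_d$ to $\Gamma_{d-e}$ takes $m$-deep representations to
$(m-e)$-deep ones, for $e<m$.

\begin{lem}\label{acyclic}
Over $\bar k$, suppose that $\widetilde C'$ is connected and that $C'$ has
genus $g'$. Let $P\ne0$ be an effective divisor and $w$ a section of a line
bundle $L$ with no zero on $P$. If $\lambda$ is $(\deg P+2g')$-deep, then
$F_\lambda(\dv(w+v))$ has no compactly supported cohomology on the affine
space of $v\in H^0(L(-P))$.
\end{lem}

\begin{proof}
This space is a fibre of the map from a symmetric power of $C'\setminus P$
to the generalized Picard scheme $\Pic_P$. After fixing the divisor
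belonging to $\lambda_0$, we may assume $\lambda=\omega$.

Let $a,b\ge\deg P+2g'-1$. The cohomology for $\chi^{(a)}\times\chi'^{(b)}$
is computed on the variety of pairs of divisors of degrees $a,b$ whose sum
lies in the fibre. By Riemann--Roch, this is an affine bundle over
$\Pic_P^a$, of rank depending only on $a+b$. The coefficient sheaf comes
from the multiplicative local system attached to $\chi/\chi'$ by geometric
class field theory. If $\chi\ne\chi'$, this local system is non-trivial and
has no compactly supported cohomology. If $\chi=\chi'$, the Betti numbers
are the same for $(a,b)$ and $(a+1,b-1)$, so those of the complement
vanish.
\end{proof}

For line bundles $\bM=(M_1,\dots,M_s)$ on $C$, let $\tau_\bM(D)$ count the
decompositions $D=\sum D_j$ with $D_j\in|M_j|$.

\begin{lem}\label{tau}
Suppose that $\bM,\bM'$ differ only in their first two entries, that these
have degree at least $m\ge1$, and that
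$M_1\otimes M_2\simeq M'_1\otimes M'_2$. On the linear system
$|\bigotimes M_j|$, of degree $d$, the function $\tau_\bM-\tau_{\bM'}$ is a
linear combination of trace functions of sheaves $F_\lambda$ with $\lambda$
$m$-deep, the absolute values of the coefficients having sum $O(d)$. Each
$\lambda$ is a summand of a product of $s$ characters $\chi^{(a)}$.
\end{lem}

\begin{proof}
We may assume all degrees are non-negative. Detect the classes of
$D_2,\dots,D_s$ by averaging over characters $\chi_2,\dots,\chi_s$; the
class of $D_1$ is then forced. Terms with $\chi_2\ne1$ are $m$-deep. For
$\chi_2=1$, the difference of the two representations
$1^{(a)}\times1^{(b)}$ is, up to sign, a sum of at most $d$ Specht modules
with two rows of length at least $m$.
\end{proof}

\subsection{A base change lemma}

Recall that $\cH\in\pD s$ means that the $j$-th cohomology sheaf of $\cH$
has support of dimension at most $s-j$, for all $j$. We use the following
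standard facts \cite[\S\S4.1--4.2]{BBD}.
\begin{enumerate}
\item[(P1)] The condition is preserved by quasi-finite pullback, extension
by zero, and tensor product with a sheaf. It implies $H^j_c(U,\cH)=0$ for
$j>s+\dim U$.
\item[(P2)] If $f$ is smooth of relative dimension $a$, then $f^!=f^*[2a]$
maps $\pD s$ to $\pD{s-a}$. If $i$ is a closed immersion locally defined by
$a$ equations, then $i^!$ maps $\pD s$ to $\pD{s+a}$.
\end{enumerate}
We also use the contraction principle \cite[Lemme 6.1]{Ver},
\cite[Lemma 6]{Bra}.
\begin{enumerate}
\item[(P3)] Let $f:U\to B$ be a closed $\Gm$-stable subscheme of a vector
bundle on which $\Gm$ acts with positive weights, containing the zero
section $0$. Then $Rf_!\cH\simeq0^!\cH$ for every $\Gm$-equivariant $\cH$.
\end{enumerate}

\begin{lem}\label{bc}
Let $\nu:Z\to V$ and $\nu_0:\mathsf J_Z\to\mathsf J_V$ be morphisms over
$\bar k$. Let $p_Z:Z\to\mathsf J_Z$ and $p_V:V\to\mathsf J_V$ be smooth of
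constant relative dimension, with $p_V\nu=\nu_0p_Z$. Let
$\cF=\bigotimes_iF_{\lambda_i}(W_i)$, for families of divisors $W_i$ over
$V$. Suppose that the tangent vectors at $z$ to the fibre of $p_Z$ induce
all simultaneous first-order deformations of the $W_i(\nu z)$ at their
multiple points. Then, for every complex $\cG$ on $\mathsf J_V$, the
canonical map
\[
 \nu^!p_V^*\cG\otimes\nu^*\cF\longrightarrow\nu^!(p_V^*\cG\otimes\cF)
\]
is an isomorphism at $z$. Moreover $\nu^!p_V^*\cG$ is a shift of
$p_Z^*\nu_0^!\cG$.
\end{lem}

\begin{proof}
\'Etale locally at $\nu z$, split each $W_i$ into its parts near the points
of $W_i(\nu z)$. The parts of degree at least $2$ define a map $c$ to a
product of symmetric powers, and $\cF\simeq c^*\cF_0$ locally by
\eqref{fact}. The hypothesis makes $(p_Z,c\nu)$ smooth at $z$ and $(p_V,c)$
smooth at $\nu z$. Smooth base change reduces the first assertion to the
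K\"unneth formula
$(\nu_0\times\mathrm{id})^!(\cG\boxtimes\cF_0)=\nu_0^!\cG\boxtimes\cF_0$,
and also gives the second.
\end{proof}

\subsection{Two estimates}\label{datum}

We shall fix the variables of small degree and regard them as coefficients.
A \emph{datum of size $\Delta$} consists of
\begin{itemize}
\item a set $J'\subset J_0\sqcup J_\infty$ meeting both $J_0$ and
$J_\infty$, and line bundles $L_j$ ($j\in J'$) of degree at least $\Delta$;
\item a line bundle $L$ of degree $N$, and non-zero sections
$\theta_0,\theta_\infty$ of the line bundles for which
\[
 f_i(x)=\theta_0\prod_{J'\cap J_0}x_j^{l_j}
 -c_i\theta_\infty\prod_{J'\cap J_\infty}x_j^{l_j}
\]
maps $V=\prod_{j\in J'}H^0(L_j)$ to $H^0(L)$;
\item effective divisors $E_1,\dots,E_r$.
\end{itemize}
Put $\Theta_0=\dv\theta_0$, $\Theta_\infty=\dv\theta_\infty$,
$\sigma=\deg(\Theta_0+\Theta_\infty+\sum E_i)$ and $n=\gcd_{j\in J'}l_j$.
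By \eqref{char}, $n<p$. The datum is \emph{non-exceptional} if no prime
factor of $n$ divides $\Theta_0-\Theta_\infty$. Given representations
$\lambda_i$ of $\Gamma_{N-\deg E_i}$, let
\[
 \cK=\bigotimes_iF_{\lambda_i}(\dv f_i(x)-E_i),
\]
extended by zero to $V$ from the locus where all $x_j$ and $f_i(x)$ are
non-zero and $\dv f_i(x)\ge E_i$.

\begin{lem}\label{mult}
Let $m\ge1$ and $2m+2g\le\Delta$. Consider the $x\in V(\bar k)$, with all
$x_j\ne0$, such that the multiple zeros of the non-zero $f_i(x)$ away from
the zeros of $\theta_0\theta_\infty\prod x_j$ have total multiplicity at
least $2m$. They form a set of codimension at least $m$.
\end{lem}

\begin{proof}
Different $f_i$ have no common zero of this kind. Select a divisor $T$ of
degree $2m$ or $2m+1$, supported on at most $m$ of these zeros and bounded
by their multiplicities. Choose $j$ with $p\nmid l_j$. Once $T$, the index
$i$ at each of its points, and the other variables are fixed, $x_j^{l_j}$
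is a prescribed unit modulo $T$. So $x_j|_T$ has finitely many possible
values. This is a condition of codimension $\deg T\ge2m$, and $T$ depends
on at most $m$ parameters.
\end{proof}

\begin{lem}\label{betti}
There is $A>1$, depending only on the discrete data, with the following
properties for data defined over $k$.
\begin{enumerate}
\item If each $\lambda_i$ is a summand of a product of at most $|I|$
characters $\chi^{(a)}$, then $\sum_j\dim H^j_c(V_{\bar k},\cK)=O(A^N)$.
\item Let $2m+2g\le\Delta$. There are $O(A^Nq^{\dim V-m})$ points
$x\in V(k)$, with all $x_j$ and $f_i(x)$ non-zero, such that some
$\dv f_i(x)$ contains $2T$, with $T$ effective of degree at least $m$ and
disjoint from the zeros of $\theta_0\theta_\infty\prod x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
A subscheme of $\mathbf A^a$ defined by $b$ equations of degree at most $3$
has total compactly supported Betti number at most $3\cdot5^{a+b}$
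\cite[Theorem 12]{Kat}. By B\'ezout's inequality, an open subset of it of
dimension $e$ has at most $3^bq^e$ rational points.

For part 1, consider the variety parametrizing $x$ with all $x_j,f_i(x)$
non-zero, decompositions $\dv f_i(x)=E_i+\sum_jD_{ij}$ with prescribed
degrees, and preimages of the classes $D_{ij}-(\deg D_{ij})\fD$ under the
Lang isogeny. The cohomology of $\cK$ is a summand of that of this variety.

Fix a finite map $C\to\PP^1$. Up to twists by pullbacks of
$\mathcal O(a)$, the line bundles containing all the factors and their
partial products lie in finitely many families, independent of $N$.
Stratify the bases of these families by affine varieties over which the
direct images on $\PP^1$ are sums of bundles $\mathcal O(a)$. A section is
then a vector of polynomials with at most $N+1$ coefficients in all.
Multiplication is given by finitely many fixed polynomials with
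coefficients in the ring of the stratum. Embed the stratum so that these
coefficients are coordinates and its equations are quadratic.

Stratify further by the first non-zero coefficient of each $x_j$ and of an
equation of each $D_{ij}$. Invert the former and normalize the latter to
$1$. Introduce a new unknown section for each partial product, and an
invertible scalar for each relation. We obtain polynomially many strata,
each defined by equations of degree at most $3$. The numbers of equations
and of variables are at most $cN+O(1)$, where $c$ depends only on the
discrete data. This proves part 1.

For part 2, present in the same way the equation $f_i(x)=u^2u'$, where $u$
is a section of one of $O(N)$ line bundles of degree at least $m$. By
Lemma~\ref{mult}, the relevant open subset has dimension at most
$\dim V-m+1$.
\end{proof}

\section{A vanishing theorem}

\begin{thm}\label{van}
There is $\varepsilon\in(0,\frac14)$, depending only on the discrete data,
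with the following property for all large $\Delta$. For a non-exceptional
datum of size $\Delta$ with $\sigma\le\varepsilon\Delta$, if one of the
$\lambda_i$ is $\Delta$-deep, then
\[
 H^j_c(V_{\bar k},\cK)=0\qquad\text{for }
 j>2\dim V-\lfloor\varepsilon\Delta\rfloor .
\]
\end{thm}

In this section we work over $\bar k$, suppose that $\lambda_1$ is
$\Delta$-deep, and put $R=\lfloor\varepsilon\Delta\rfloor\ge10(g+1)$. The
constants in $O(R)$ depend only on the discrete data. We take $\varepsilon$
so small that each of the finitely many quantities $O(R)$ below is at most
$\Delta/10$.

\subsection{Making the equations linear}

Put $a_j=l_j/n$ on $J'\cap J_0$ and $a_j=-l_j/n$ on $J'\cap J_\infty$.
These integers have greatest common divisor $1$ and take both signs. So
there are positive integers $u_j,u'_j$ with $\sum a_ju_j=1$ and
$\sum a_ju'_j=-1$. Choose a line bundle $H$ of degree $20R$ and set
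\[
 Z=H^0(H)^2\times\prod_{j\in J'}H^0(L_j\otimes H^{-u_j-u'_j}),\qquad
 \nu(h,h',\xi)=(h^{u_j}h'^{u'_j}\xi_j)_j\in V.
\]
Let $d_Z=\dim Z$ and $\cK_Z=\nu^!\cK[2\dim V-2d_Z]$. Factoring $\nu$
through its graph and using (P2) gives $\cK_Z\in\pD{d_Z}$.

Give $h,h'$ weight $1$, give $\xi_j$ weight $u_j+u'_j$, and give $x_j$
weight $2(u_j+u'_j)$. Then $\nu$ is equivariant and each $f_i$ is
homogeneous, so $\cK$ is equivariant. By (P3), both $R\Gamma_c(V,\cK)$ and
$R\Gamma_c(Z,\nu^!\cK)$ are the costalk of $\cK$ at $0$. It is therefore
enough to prove
\begin{equation}\label{goal}
 H^j_c(Z,\cK_Z)=0\qquad(j>2d_Z-R).
\end{equation}
From now on $\Gm$ scales $(h,h')$ and fixes $\xi$. The complex $\cK_Z$ is
equivariant for this action too.

Let $\pi:C'\to C$ be the normalized cyclic cover obtained by extracting an
$n$-th root of $\theta_0/\theta_\infty$, which is a rational section of the
$n$-th power of a line bundle. Since the datum is non-exceptional, $C'$ is
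connected and has no non-trivial unramified subcover. Hence the
$\Gamma$-torsor stays connected over $C'$. The genus of $C'$ is $O(R)$.
Write the root as $\theta^+/\theta^-$, with sections $\theta^\pm$ having no
common zero; their degrees are at most $\sigma$. Choose $n$-th roots $c'_i$
of the $c_i$ and put
\[
 \xi^\pm=\prod_{\pm a_j>0}\xi_j^{|a_j|},\qquad
 w_i=\theta^+\xi^+h-c'_i\,\theta^-\xi^-h'.
\]
The $w_i$ are sections of one line bundle $L'$ on $C'$, of degree at least
$\Delta/2$, and they are linear in $(h,h')$. Taking norms gives
\begin{equation}\label{norm}
 \dv f_i(\nu z)=\gcd(\Theta_0,\Theta_\infty)+m_0\dv h+m'_0\dv h'
 +\pi_*\dv w_i,
\end{equation}
where $m_0,m'_0$ are positive integers bounded in terms of the discrete
data.

\subsection{Stratification by base points}

Let $Z^\times$ be the open set where $h,h'$, all $\xi_j$ and all $w_i$ are
non-zero. Fix a non-empty set $\Sigma_0\subset C$ of at most $\sigma+1$
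points, containing the supports of $\Theta_0,\Theta_\infty$ and the $E_i$.
For $z\in Z^\times$, let $\Sigma(z)$ consist of $\Sigma_0$ and the common
zeros of $\xi^+h$ and $\xi^-h'$. Write
\[
 \dv w_i=Q_i+W_i,
\]
where $Q_i$ is the part lying over $\Sigma(z)$. At a point $t'$ of $W_i$,
neither term of $w_i$ vanishes. So $hh'\prod\xi_j$ does not vanish at
$t=\pi(t')$. Moreover $t$ determines the pair $(i,t')$, because $\pi$ is
unramified at $t$ and the $c_i$ are distinct.

Call a closed set \emph{negligible} if its dimension is at most $d_Z-3R$.
By (P1), removing such a set does not change $H^j_c$, for $j>2d_Z-2R+1$, of
a complex in $\pD{d_Z+R}$. The set $Z\setminus Z^\times$ is negligible. Let
$Z^\flat$ be the closure of the locus where the multiple points of the
$W_i$ have total multiplicity at least $6R$. It is negligible by
Lemma~\ref{mult}, applied to $\xi$ with $h,h'$ fixed.

\begin{lem}\label{sub}
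Let $z\in Z^\times\setminus Z^\flat$. Let $D$ be an effective divisor of
degree at most $\Delta/10$, supported on $\Sigma(z)$ and the zeros of
$hh'$. The variations of $\xi$ that vanish on $D$ induce all simultaneous
first-order deformations of the $W_i$ at their multiple points.
\end{lem}

\begin{proof}
Choose $j$ with $p\nmid a_j$. Near a point of $W_i$, a variation
$\dot\xi_j$ changes $w_i$ by a unit times $\dot\xi_j$. The multiple points
have distinct images in $C$, outside $D$, and total multiplicity less than
$6R$. Riemann--Roch allows us to prescribe the required jets of
$\dot\xi_j$.
\end{proof}

A \emph{marking} of $z$ is an ordering $t_1,\dots,t_m$ of $\Sigma(z)$
together with a point $t'_a$ above each $t_a$. We require the points of
$\Sigma_0$ to come first, with ordering and lifts fixed in advance. The
\emph{type} $\bo$ records the orders of $h,h',\xi_j$ at each $t_a$, and
those of the $w_i$ at each Galois translate of $t'_a$. Let
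$U_\bo\subset Z\times C'^m$ be the variety of marked points of type $\bo$.
We consider only the finitely many types that occur.

Stratify $Z^\times$ by the degree of $\gcd(\dv\xi^+h,\dv\xi^-h')$, then by
its multiplicities on and off $\Sigma_0$, and then by the remaining orders.
Each stratum is covered by some $U_\bo$ through a finite \'etale surjection
followed by a universal homeomorphism. So the cohomology of a complex on
the stratum is a summand of its cohomology on $U_\bo$.

At a mark $t_a$, let $\Lambda_a\subset H_{t_a}^2$ be the lattice of germs
$(h,h')$ for which $h,h'$ and the $w_i$ have at least the orders recorded
in $\bo$. Its colength $\ell_a$ depends only on $\bo$, for the following
reasons.
\begin{itemize}
\item Suppose that $\pi$ has ramification index $e>1$ at $t_a$. The order
of $\theta^+/\theta^-$ is prime to $e$, so the two terms of $w_i$ have
distinct orders modulo $e$. Hence $\Lambda_a$ is defined by the orders of
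$h$ and $h'$ alone.
\item Otherwise, transport the $w_i$ to $t'_a$ by the Galois group. Up to
units they become $\theta^+\xi^+h-c'\theta^-\xi^-h'$ with
$c'^n\in\{c_1,\dots,c_r\}$. Rescaling $h,h'$ by units turns
$\theta^\pm\xi^\pm$ into prescribed powers of a uniformizer.
\end{itemize}
Define the \emph{cost} of the mark $t_a$ to be
$\ell_a+\sum_j\ord_{t_a}\xi_j$, diminished by $1$ if $t_a\notin\Sigma_0$.
Let $c(\bo)$ be the sum of the costs. A mark outside $\Sigma_0$ costs at
least $1$, since $\ell_a\ge\ord_{t_a}(hh')$.

\begin{lem}\label{dim}
We have $\dim U_\bo\le d_Z-\min(c(\bo),3R)$.
\end{lem}

\begin{proof}
Choose a minimal set of marks of total cost at least $\min(c(\bo),3R)$. At
most $3R$ of them lie outside $\Sigma_0$. For fixed positions of these
marks, first $\xi$ and then $(h,h')$ satisfy linear conditions. By
Riemann--Roch their total codimension is at least
$\min\big(\sum_a(\ell_a+\sum_j\ord_{t_a}\xi_j),\,20R-2g\big)$. Subtract the
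number of moving marks, and note that $U_\bo\to Z$ is quasi-finite.
\end{proof}

Let $o_a$ be the sum of the orders of all $\xi_j$ at $t_a$ and of all $w_i$
at all points above $t_a$. Put
\[
 D_\bo=r(\Theta_0+m_0\dv h+m'_0\dv h')+\sum_a(o_a+1)t_a,\qquad
 P_\bo=\pi^*\sum_a(o_a+2)t_a.
\]
The order of $w_i$ at a point above $t_a$ is at most
$n\ell_a+\ord(\theta^+\xi^+)$. Hence $D_\bo$, $P_\bo$ and the $Q_i$ have
degree $O(R)$ when $c(\bo)\le2R$.

\begin{defi}\label{loc}
Let $c(\bo)<2R$. A complex on $U_\bo$ is \emph{$s$-local} if it lies in
$\pD s$ and, outside a negligible set, is a finite direct sum of complexes
\begin{equation}\label{form}
 \cG\otimes\bigotimes_iF_{\lambda'_i}(W_i).
\end{equation}
Here $\lambda'_i$ is a summand of the restriction of $\lambda_i$ to
$\Gamma_{\deg W_i}$, and $\cG\in\pD s(U_\bo)$ is $\Gm$-equivariant and is a
pullback under the map recording $((t'_a),h,h',\xi|_{D_\bo})$.
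\end{defi}

\begin{lem}\label{start}
If $c(\bo)<2R$, the pullback of $\cK_Z$ to $U_\bo$ is $d_Z$-local.
\end{lem}

\begin{proof}
Let $V^\natural$ parametrize $x$, with all $x_j,f_i(x)$ non-zero, together
with effective divisors $T_i\le\dv f_i(x)$ of degree $N-\deg W_i=O(R)$. Let
$\nu^\natural:Z^\natural\to V^\natural$ be the base change of $\nu$. Put
$T=\sum T_i$ and
\[
 p_V=((T_i),x|_T),\qquad p_Z=((T_i),h,h',\xi|_T).
\]
As targets take the schemes of such data satisfying $f_i|_{T_i}=0$. Both
maps are smooth: by Riemann--Roch their sources are open in affine bundles
over their targets.

Map $U_\bo$ to $Z^\natural$ by $T_i=\dv f_i-\pi_*W_i$. There the residual
divisor $\dv f_i-T_i$ is disjoint from $T_i+E_i$. On the open set where
this disjointness holds, $V^\natural\to V$ is \'etale, and \eqref{fact}
writes $\cK$ as a sum of sheaves
\[
 p_V^*\cG_0\otimes\bigotimes_iF_{\lambda'_i}(\dv f_i-T_i),\qquad
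 \cG_0=\bigotimes_iF_{\lambda_i^\circ}(T_i-E_i),
\]
with $\cG_0$ extended by zero from the locus $T_i\ge E_i$. By
Lemma~\ref{sub}, Lemma~\ref{bc} applies on $U_\bo$ away from $Z^\flat$. It
gives the form \eqref{form}, with $\cG$ the pullback of
$\nu^{\natural!}p_V^*\cG_0[2\dim V-2d_Z]$. Here we use that $\pi$ maps
$W_i$ isomorphically to $\pi_*W_i$. The complex $\cG$ is equivariant, and
lies in $\pD{d_Z}$ by the argument used for $\cK_Z$. It is a pullback of
the required kind because $T\le D_\bo$ by \eqref{norm}.
\end{proof}

\subsection{Passing to the boundary of a stratum}

Fix $\bo$ with $c(\bo)<2R$. Let $B$ parametrize $(\xi,(t'_a))$, where the
$t_a$ are distinct, the initial marks are the fixed ones, the $\xi_j$ have
exactly the orders in $\bo$, and $\xi^+,\xi^-$ have no common zero outside
the marks. Let $\overline U\subset B\times H^0(H)^2$ be defined by
requiring \emph{at least} the orders in $\bo$ for $h,h'$ and the $w_i$.
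These conditions are linear in $(h,h')$, and $U_\bo$ is open in
$\overline U$.

The locus in $\overline U$ where $h$, $h'$ or some $w_i$ is zero has
dimension at most $\dim B+h^0(H)$. It is negligible, since there are fewer
than $2R$ moving marks. The rest of $\overline U\setminus U_\bo$ can be
stratified as before, with strata covered by varieties $U_{\bo'}$. These
\emph{boundary types} $\bo'$ arise by raising orders of $h,h',w_i$ at the
old marks and by appending new marks. At a new mark, $\xi^+$ and $\xi^-$ do
not both vanish.

\begin{lem}\label{step}
Let $\cH$ be a complex \eqref{form} on $U_\bo$, with $\cG\in\pD s$ as in
Definition~\ref{loc}. There is $\overline\cH\in\pD s(\overline U)$ such
that:
\begin{enumerate}
\item $R\Gamma_c(\overline U,\overline\cH)=0$;
\item $\overline\cH\simeq\cH$ on $U_\bo$ outside a negligible set;
\item for a boundary type with $c(\bo')<2R$, its pullback to $U_{\bo'}$ is
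$s$-local;
\item for a boundary type with $c(\bo')\le c(\bo)+1$, that pullback
vanishes outside a negligible set.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Construction and part 1.} In this proof $Q_i$ is the family of
divisors over $B$ given by $\bo$. Let $\cA\to\overline U$ be the vector
bundle, of rank $b$ say, of tuples $v=(v_i)\in H^0(L'(-P_\bo))^r$. Let
$i_0$ be its zero section. Extend $\cG$ by zero to $\overline U$, and
define
\[
 \cF=\cG\otimes\bigotimes_iF_{\lambda'_i}(\dv(w_i+v_i)-Q_i)
\]
over $U_\bo$, extended by zero to $\cA$. This makes sense because over
$U_\bo$ the section $w_i+v_i$ has the same orders as $w_i$ above the marks.
Put $\overline\cH=i_0^!\cF[2b]$. It lies in $\pD s$ by (P2).

By \eqref{norm}, $\lambda'_1$ is $(\Delta-O(R))$-deep.
Lemma~\ref{acyclic}, with modulus $P_\bo-Q_1$, shows that $\cF$ has no
compactly supported cohomology on any fibre of $\cA\to\overline U$. So
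$R\Gamma_c(\cA,\cF)=0$. Scaling $(h,h',v)$ contracts both $\cA$ and
$\overline U$ to $B$. By (P3),
$R\Gamma_c(\overline U,i_0^!\cF)\simeq R\Gamma_c(\cA,\cF)=0$.

\emph{Parts 2 and 3.} Let $\bo'$ be $\bo$ or a boundary type with
$c(\bo')\le2R$, and let $Q'_i$ be its divisors above the marks. Let
$\cA^\natural$ parametrize points of $\cA$ with $h,h'$ and all $w_i+v_i$
non-zero, together with effective divisors
\[
 T_i\le\dv(w_i+v_i)-Q_i,\qquad\deg T_i=\deg Q'_i-\deg Q_i.
\]
Let $i^\natural:\overline U^\natural\to\cA^\natural$ be the locus $v=0$.
Consider the data
\begin{equation}\label{jets}
 (t'_a),\quad h,\quad h',\quad(T_i),\quad\xi|_{D_\bo+\sum\pi_*T_i},\quad
 (v_i|_{P_\bo+T_i}).
\end{equation}
Every closed condition defining $\cA^\natural$ is a condition on these
data. By Riemann--Roch, $\cA^\natural$ is open in an affine bundle over the
scheme of data satisfying those conditions. The same holds for
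$\overline U^\natural$ over the subscheme where the jets of $v$ vanish.

Membership in $U_\bo$ is also determined by \eqref{jets}. This is clear for
the orders at the marks. An additional base point must be a zero of $hh'$,
and $D_\bo$ contains those zeros. Thus the extension by zero of $\cG$ is a
pullback from the scheme of data.

Map $U_{\bo'}$ to $\overline U^\natural$ by $T_i=Q'_i-Q_i$. Near the image,
$T_i$ is disjoint from its residual divisor and $\cA^\natural\to\cA$ is
\'etale. Apply \eqref{fact} and Lemmas~\ref{bc} and~\ref{sub}. On
$U_{\bo'}$, away from $Z^\flat$, we obtain
\begin{equation}\label{new}
 \overline\cH\simeq\bigoplus\;
 i^{\natural!}\Big(\cG\otimes\bigotimes_iF_{\lambda_i^\circ}(T_i)\Big)[2b]
 \otimes\bigotimes_iF_{\lambda''_i}(W_i).
\end{equation}
The first factor is equivariant, lies in $\pD s$ by (P2), and is a pullback
from the data \eqref{jets} with $v=0$. Since
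$D_\bo+\sum\pi_*T_i\le D_{\bo'}$, this proves part 3. For $\bo'=\bo$ the
$T_i$ are empty and the first factor is $\cG$, which proves part 2.

\emph{Part 4.} Suppose $c(\bo')\le c(\bo)+1$, and work on the strict
henselization of $\cA^\natural$ at a point coming from $U_{\bo'}$. We claim
that $\cG\otimes\bigotimes F_{\lambda_i^\circ}(T_i)$ is there a pullback
from $\overline U$. For such a complex $i^{\natural!}[2b]$ is ordinary
restriction. As $\cG$ vanishes at the point, the claim and \eqref{new} give
part 4. By \eqref{fact} we may examine separately the parts of the $T_i$
near each point of $C'$. Parts of degree $1$ give constant sheaves.

At a new mark all zeros of the $w_i$ are simple. Indeed, each $w_i$ is
there a linear form in $(h,h')$ with a unit coefficient, so a multiple zero
gives $\ell_a\ge2$. If no $\xi_j$ vanishes at the mark, then $h$ and $h'$
both do, and a multiple zero gives $\ell_a\ge3$. In either case the cost
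would be at least $2$.

At an old mark, the new lattice has colength at most $1$ in $\Lambda_a$.
It therefore contains $\Lambda_a$ multiplied by a uniformizer. If the mark
is unramified, each order of a $w_i$ rises by at most $1$, and the parts of
$T_i$ have degree at most $1$.

There remains a point $t'$ of ramification index $e>1$. Choose a local
coordinate $\varpi$ at $t'$ such that $\varpi^e$ is one on $C$. Let $o$ be
the multiplicity of $Q_i$ at $t'$. On $U_\bo$ one term of $w_i$ has order
$o$; by symmetry, suppose it is the one containing $h$. The other has order
$o+e_1$, with $e_1>0$ and $e\nmid e_1$. The order of $w_i$ changes only if
that of $h$ rises. It then rises by exactly $1$, and that of $h'$ is
unchanged. Near our point, $h$ is thus a power of $\varpi^e$ times
$\epsilon+\varpi^e\cdot(\text{unit})$, where $\epsilon$ is a function on
$\overline U$ vanishing at the point. Since $\varpi^{o+e+1}$ divides $v_i$,
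\[
 \varpi^{-o}(w_i+v_i)=\epsilon\,\eta_1+\varpi^{e'}\eta_2,\qquad
 e'=\min(e,e_1)<p,
\]
with units $\eta_1,\eta_2$. The coordinate $\varpi(\eta_2/\eta_1)^{1/e'}$
identifies this part of $T_i$ with the cover $\varpi^{e'}=-\epsilon$, which
is independent of $v$. Over $U_\bo$ this cover is \'etale and determines
the sheaf attached to this part, the $\Gamma$-torsor being locally trivial.
Elsewhere $\cG=0$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{van}]
We prove the following by descending induction on $c(\bo)$. Let
$s\le d_Z+\min(c(\bo)/2,R)$ be an integer, and let $\cH\in\pD s(U_\bo)$,
assumed $s$-local if $c(\bo)<2R$. Then
\[
 H^j_c(U_\bo,\cH)=0\qquad(j>2d_Z-R).
\]
If $c(\bo)\ge2R$, this follows from (P1) and Lemma~\ref{dim}. Otherwise
$s<d_Z+R$, and we may suppose that $\cH$ has the form \eqref{form}. Parts 1
and 2 of Lemma~\ref{step} give, in the stated range,
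\[
 H^j_c(U_\bo,\cH)\simeq
 H^j_c(\overline U\setminus U_\bo,\overline\cH[-1]).
\]
Negligible sets contribute nothing to the right side. Nor do boundary types
with $c(\bo')\le c(\bo)+1$, by part 4. For all other boundary types,
$s+1\le d_Z+\min(c(\bo')/2,R)$, so part 3 and the induction hypothesis
apply to $\overline\cH[-1]$. This completes the induction. Taking $s=d_Z$
and using Lemma~\ref{start} gives \eqref{goal}.
\end{proof}

\section{Proof of the main result}

In this section $\kappa\ge1$ is fixed, and ``$q$ is large'' means large in
terms of $\kappa$ and the discrete data. If $r=1$ and all $l_j=1$, it
imposes no condition. We use the divisor bound: an effective divisor of
degree $O(\Delta)$ has $o(\Delta)$ distinct prime factors, and has
$q^{o(\Delta)}$ decompositions into a bounded number of parts.

\subsection{Changing the degrees of the factors}

\begin{prop}\label{key}
Let $q$ be large. Take a non-exceptional datum of size $\Delta$ with
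$N\le\kappa\Delta$ and $\sigma\le\varepsilon\Delta$, and $n_i$-tuples
$\bM_i$ of line bundles with product $L(-E_i)$. In one tuple, replace two
entries of degree at least $\Delta$ by two others of degree at least
$\Delta$ with the same product. Then
\[
 \sum_{x\in V(k),\ x_j\ne0,\ f_i(x)\ne0}\
 \prod_i\tau_{\bM_i}(\dv f_i(x)-E_i)
\]
changes by $O(q^{\dim V-\varepsilon\Delta/4})$.
\end{prop}

\begin{proof}
Expand the difference by Lemma~\ref{tau}, and the other factors by
characters of $\Gamma$. The sheaves $\cK$ that appear have weights at most
$0$, so Frobenius eigenvalues on $H^j_c$ have absolute value at most
$q^{j/2}$ \cite{Del}. The trace formula, Theorem~\ref{van} and
Lemma~\ref{betti} bound the change by
$O(NA^Nq^{\dim V-\varepsilon\Delta/2})$. This suffices if
$q^{\varepsilon/4}>A^\kappa$.

Now let $r=1$ and all $l_j=1$, with $q$ arbitrary. Define $F$ on $H^0(L)$
by $F(f)=(\tau_\bM-\tau_{\bM'})(\dv f-E_1)$ and $F(0)=0$. Fix a non-trivial
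additive character $\psi$ of $k$, and put
$\widehat F(\vartheta)=\sum_fF(f)\psi(\vartheta(f))$ for linear forms
$\vartheta$. Use Fourier inversion, and apply Cauchy--Schwarz, Parseval and
the divisor bound to the two monomials of $f_1$. The change is
\[
 \ll q^{\dim V/2+o(\Delta)}\max|\widehat F|.
\]
Since $2N\le\dim V+\sigma+O(1)$, it suffices to show that
$\widehat F\ll q^{N-\Delta/2}$.

Expand $\widehat F$ as a sum over factors, and fix all but the two being
changed, say the first two. Then $\vartheta$ induces a linear form on
$H^0(M_1\otimes M_2)$. The sum of $\psi(\vartheta(z_1z_2))$ over non-zero
$z_1,z_2$ is
\[
 q^{\deg M_1+\deg M_2+2-2g}\big(q^{-e}+O(q^{-\Delta})\big),
\]
where $e$ is the rank of the bilinear form $\vartheta(z_1z_2)$. We show
that if $e\le\Delta/2$ for one pair of bundles, the other pair gives the
same rank.

Work over $\bar k$, with $\deg M_1\le\deg M_2$. Intersect the left kernel
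with the sections vanishing on a fixed divisor of degree $2g$. This space
has codimension at most $\Delta/2+2g$ in $H^0(M_1)$, so its base divisor
$D$ satisfies $2g\le\deg D\le\Delta/2+2g$. It contains a base-point-free
pencil of $M_1(-D)$. As $H^1(M_2\otimes M_1^{-1}(D))=0$, the products of
this pencil with $H^0(M_2)$ span $H^0(M_1\otimes M_2(-D))$. Hence
$\vartheta$ factors through restriction to $D$. For all four bundles,
restriction to $D$ is surjective on sections. Both ranks therefore equal
the rank of the induced form on $\mathcal O_D$.
\end{proof}

\subsection{Comparison at one scale}

\begin{prop}\label{scale}
There are $\varepsilon_1\in(0,1)$ and $c>0$, depending only on the discrete
data, with the following property when $q$ is large. Let $\bd,\bd'\in\cP$
with $N(\bd),N(\bd')\le\kappa\Delta$. Suppose that each variable is either
\emph{small}, meaning $d_\iota=d'_\iota\le\varepsilon_1\Delta$, or
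\emph{large}, meaning $d_\iota,d'_\iota\ge\Delta$. Then
$\cN(\bd)-\cN(\bd')=O(q^{-c\Delta})$.
\end{prop}

\begin{proof}
We may assume $\Delta$ large. Put
\[
 l_*=|I|\max l_j,\qquad
 \Delta_1=\Big\lfloor\frac{\Delta}{4|I|}\Big\rfloor,\qquad
 Y=\frac{\varepsilon\Delta_1}{16l_*},\qquad Y'=\frac{Y}{4|I|^2}.
\]
Choose $\varepsilon_1$ so that $l_*\varepsilon_1\Delta\le Y'/2$. Then
either every monomial in \eqref{cox} contains a large variable, or none
does. Fix the small $x_j$. In the first case they give the coefficients
$\theta_0,\theta_\infty$ of a datum, with $J'$ the set of large $x_j$. All
errors below are normalized by $q$ raised to the total degree of the
remaining $x_j$ and the free variables.

\emph{The exceptional solutions.} If $b\in\mathcal B$ divides $n$, then
divisibility of the divisor of $\varphi$ by $b$ depends only on the small
$x_j$. If $b\nmid n$, choose a large $x_j$ with $b\nmid l_j$. Divisibility
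then determines $\dv x_j$ modulo $b$ from the other $x$-variables, leaving
$O(q^{d_j/2})$ choices of $x_j$. So, with error
$O(q^{-\Delta/2+o(\Delta)})$, we may count all primitive solutions whose
datum is non-exceptional. If no $x_j$ is large, being exceptional already
depends only on the small variables.

\emph{Truncation of the M\"obius sum.} Let $|\bE|$ be the degree of the
reduced support of $\bE$. We show that the terms with $|\bE|>Y$ may be
dropped. Let $m(x,z)$ be the total degree of the places where at least two
non-free variables vanish. Summing over the free variables gives a factor
$O(q^{-\sum_{\rm free}\deg E_\iota})$. For fixed $(x,z)$ and
$0\le\eta\le\frac12$, the sum over the compatible $\bE$ satisfies
\begin{equation}\label{rankin}
 \sum_\bE|\mu(\bE)|\,q^{\eta|\bE|-\sum_{\rm free}\deg E_\iota}
 \ll q^{\eta m(x,z)+o(\Delta)}.
\end{equation}
Indeed, the Euler factor is $1+O(q_v^{\eta-2})$, $1+O(q_v^{\eta-1})$ or
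$O(q_v^\eta)$, according as zero, one or more non-free variables vanish at
$v$. Taking $\eta=\frac12$ bounds the terms with $m(x,z)\le Y/2$ by
$q^{-Y/4+o(\Delta)}$.

If $m(x,z)>Y/2$, the relations \eqref{cox} leave two possibilities. The
first is that two large $x_j$ share a divisor of degree at least $Y'$. The
proportion of such $x$ is $O(q^{-Y'})$. The second is that two variables
$z_{ij},z_{ij'}$ share such a divisor, away from the zeros of the $x_j$. By
Lemma~\ref{betti} the proportion of such $x$ is $O(A^Nq^{-Y'})$, which is
$O(q^{-Y'/2})$ for large $q$. When $r=1$ and all $l_j=1$, we argue instead
by choosing first the $z$-variables, in $O(q^{N-Y'})$ ways, and then the
large $x_j$ with $j\in J_0$. The divisor bound controls the others, giving
$q^{-Y'/2+o(\Delta)}$ for every $q$. In all cases \eqref{rankin} with
$\eta=0$ completes the truncation.

\emph{The remaining terms.} We have
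$\sum_{|\bE|\le Y}|\mu(\bE)|\ll q^{2Y}$. Fix such an $\bE$. The free
variables contribute the same normalized factor for $\bd$ and $\bd'$, up to
$O(q^{-\Delta})$. This finishes the proof if no $x_j$ is large.

Otherwise relabel so that every $z_{i1}$ is large. Write $E_j,E_{ij}$ for
the components of $\bE$ belonging to $x_j,z_{ij}$. Put
$r'=\sum(n_i-1)$ and $M_{ij}=L_{ij}(-E_{ij})$. For given $x$, the number of
choices of $z$ is
\[
 (q-1)^{r'}\prod_i\tau_{\bM_i}\Big(\dv f_i(x)-\sum_jE_{ij}\Big).
\]
Dividing each large $x_j$ by the canonical section of $E_j$ gives a datum
of size $\Delta_1$ with $\sigma\le\varepsilon\Delta_1$. It is
non-exceptional, since $\Theta_0-\Theta_\infty$ is unchanged modulo $n$. By
Proposition~\ref{key}, we may replace $M_{ij}$ by
$\mathcal O(\Delta_1\fD)$ for each large $z_{ij}$ with $j\ge2$, adjusting
$M_{i1}$ accordingly. The error is $O(q^{-\varepsilon\Delta_1/4})$.

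The bundles $M_{ij}$ with $j\ge2$ are now the same for $\bd$ and $\bd'$.
Sum over the $O(q^{\Delta/4})$ tuples of divisors $D_{ij}\in|M_{ij}|$,
$j\ge2$. For each we must count the values of the large $x_j$ with
\begin{equation}\label{cong}
 \dv x_j\ge E_j,\qquad
 \dv f_i(x)\ge\sum_jE_{ij}+\sum_{j\ge2}D_{ij}.
\end{equation}
These congruences have total modulus of degree at most $\Delta/2$. By
Riemann--Roch, the proportion of solutions is exactly the product of their
local densities. Excluding $x_j=0$ and $f_i(x)=0$ changes it by
$O(q^{-\Delta})$.

The local densities agree for $\bd$ and $\bd'$. To see this at $v$,
multiply each large $x_j$ by a uniformizer raised to the power
$(d_j-d'_j)v(\fD)$. Both monomials of $f_i$ are multiplied by the same
factor, which identifies the two local problems. Summing the errors over
$\bE$ and averaging over the small $x_j$ proves the proposition.
\end{proof}

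\subsection{The main term}

\begin{proof}[Proof of Proposition~\ref{stab}, part 2]
Apply the preceding proof to the multiples of $\bd_0$, with every variable
large. For $\be\in\{0,1\}^I$ and $\bm=(m_{ij})_{j\ge2}\in\N^{r'}$, let
$\dens_v(\be,\bm)$ be the measure of the set of values in $O_v$ of the
$x_j$ and the free variables such that each has order at least the
corresponding entry of $\be$, and
$\ord f_i\ge\sum_je_{ij}+\sum_{j\ge2}m_{ij}$ for all $i$. By \eqref{cong},
$\cN(\bd)$ equals, up to $o(1)$,
\begin{equation}\label{mainterm}
 (q-1)^{r'}q^{(1-g)(|I|-r-r')}\sum_{|\bE|\le Y}\mu(\bE)
 \sum_{D_{ij}\in|\Delta_1\fD|}\ \prod_v\dens_v\big(v(\bE),(v(D_{ij}))\big).
\end{equation}

Since $\gcd(l_j)=1$, the function $\varphi$ is a coordinate on the torus
$\prod x_j\ne0$. Off that torus, $f_i=0$ forces two of the $x_j$ to vanish.
Hence $\dens_v(0,\bm)=q_v^{-1}+O(q_v^{-2})$ when $\bm$ is a basis vector,
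and all other non-constant terms with $\mu^0(\be)\ne0$ are $O(q_v^{-2})$.
Moreover, if $\ord f_i\ge m$, then either the second monomial or
$\varphi-c_i$ has order at least $m/2$. So
$\dens_v(\be,\bm)\ll q_v^{-c_0\sum m_{ij}}$ for some $c_0>0$.

For characters $\chi_{ij}$ of $\Gamma$, consider
\[
 \prod_v\sum_{\be,\bm}\mu^0(\be)\dens_v(\be,\bm)\,
 w^{\mathbf 1_{\be\ne0}\deg v}
 \prod_{i,\,j\ge2}\big(\chi_{ij}(v-(\deg v)\fD)\,u_{ij}^{\deg v}\big)^{m_{ij}}.
\]
By these estimates it equals $\prod L(\chi_{ij},u_{ij}/q)$ times a function
holomorphic on a polydisc of radius greater than $1$. The $L$-function of a
non-trivial character is a polynomial. For the trivial character,
$(1-u)L(1,u/q)$ takes the value $|\Gamma|q^{1-g}/(q-1)$ at $u=1$. Detect
the classes of the $D_{ij}$ by averaging over the characters, divide by
$1-w$, and extract coefficients. We find that \eqref{mainterm} tends to
\[
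 q^{(1-g)(|I|-r)}\prod_v\Big((1-q_v^{-1})^{r'}
 \sum_{\be,\bm}\mu^0(\be)\dens_v(\be,\bm)\Big).
\]

Eliminating the $z_{i1}$, the residue form of the complete intersection
\eqref{cox} is the product of the $dx_j$, the differentials of the free
variables, and the $dz_{ij}/z_{ij}$ with $j\ge2$. So
$(1-q_v^{-1})^{r'}\sum_\bm\dens_v(\be,\bm)$ is the volume of the
$O_v$-points of $\Spec\Cox(X)$ with orders at least $\be$. By M\"obius
inversion, the Euler factor is the volume of $\mathcal T(O_v)$. The residue
form generates the canonical bundle of the smooth variety $\mathcal T$, so
this volume is
\[
 \frac{\#\mathcal T(\kappa_v)}{q_v^{\dim\mathcal T}}
 =(1-q_v^{-1})^\rho\,\frac{\#X(\kappa_v)}{q_v^{\dim X}}.
\]
As $|I|-r=\dim X+\rho$, the limit is
$(q-1)^\rho|\Gamma|^{-\rho}\gamma(X)$.
\end{proof}

\subsection{Iteration over scales}

\begin{proof}[Proof of Proposition~\ref{stab}, part 1]
Suppose first that $N(\bd),N(\bd')\le2l_*\Delta$. One of the intervals
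$(\varepsilon_1^{m+1}\Delta,\varepsilon_1^m\Delta)$, $0\le m\le|I|$,
contains no coordinate of $\bd$. Coordinates below $\Delta$ are common to
$\bd$ and $\bd'$. So Proposition~\ref{scale} applies at the scale
$\varepsilon_1^m\Delta$, with $\kappa=2l_*\varepsilon_1^{-|I|}$. It gives
the assertion with $\delta=c\,\varepsilon_1^{|I|}$. This value of $\kappa$
and the one needed for $\bd_0$ determine $q_0$.

In general, let $l$ be the least common multiple of the $l_j$, and suppose
that $N=N(\bd)\ge\max(2l_*\Delta,2|I|l)$. In each monomial of \eqref{cox}
choose a variable contributing at least $N/|I|$ to its degree. Let $N_1>0$
be the largest multiple of $l$ not exceeding $N/(2|I|)$. Lower the degrees
of the chosen variables so that each monomial has degree $N-N_1$. The
altered coordinates remain at least $N/(2l_*)\ge\Delta$. By the first case,
at the scale $N/(2l_*)$, this changes $\cN$ by $O(q^{-\delta N/(2l_*)})$.

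Repeat until $N<\max(2l_*\Delta,2|I|l)$. The values of $N$ at which a step
is made are distinct integers at least $2l_*\Delta$, so the errors sum to
$O(q^{-\delta\Delta})$. Do the same for $\bd'$. The two resulting tuples
still satisfy the hypothesis of the proposition. If
$2l_*\Delta\ge2|I|l$, the first case compares them. Otherwise $\Delta$ and
both values of $N$ are bounded, and both values of $\cN$ are $O(1)$. This
proves Proposition~\ref{stab}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
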